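\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,fullpage,framed,hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\normone}[1]{\lVert #1\rVert_1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Bern}{\operatorname{Bern}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Testing Fixed Structure Bayesian Networks:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Canonne, Diakonikolas, Kane, and Stewart states that identity and closeness testing of balanced Bayesian networks, on a known graph with $n$ nodes and in-degree $d$, have sample complexity $\Theta(2^{d/2}\sqrt n/\eps^2)$. We give short, self-contained proofs of the identity upper bound and of the lower bound at full strength, and we remove one of the two balancedness conditions from the former. The closeness upper bound turns out to be false as stated: there are networks of in-degree one that meet its hypotheses and require $n^{3/4}/\mathrm{polylog}(n)$ samples. The argument we use for identity also proves a corrected closeness bound, which is tight for in-degree one and constant $\eps$.
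\end{abstract}

\section{Introduction}

\subsection{Background}

Deciding from samples whether two distributions on $\{0,1\}^n$ are equal or far apart takes exponentially many samples in general. Canonne, Diakonikolas, Kane, and Stewart~\cite{CDKS} showed that the picture changes for Bayesian networks (Bayes nets) on a known sparse graph, where the number of samples can be sublinear in $n$. Their main theorem~\cite[Theorem~1]{CDKS} concerns two nets $P,Q$ on a known graph of in-degree at most $d$, and the task of telling $P=Q$ from $\normone{P-Q}>\eps$. One of the nets is assumed $(c,C)$-balanced (Definition~\ref{def:bal}) with $c=\tilde\Omega(1/\sqrt n)$ and $C=\tilde\Omega(d\eps^2/\sqrt n)$. With $m_0=2^{d/2}\sqrt n/\eps^2$, the theorem makes three assertions.
\begin{enumerate}
\item[(I)] \emph{Identity.} If $Q$ is given explicitly, an efficient tester needs only $O(m_0)$ samples from $P$.
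\item[(II)] \emph{Closeness.} If both nets are unknown, an efficient tester needs only $O(m_0)$ samples from each.
\item[(III)] \emph{Optimality.} For $d<n/2$ and $\eps$ below an absolute constant, $\Omega(m_0)$ samples are needed, even if $Q$ is uniform.
\end{enumerate}
Sections~7.1 and~9.1 of~\cite{CDKS} make the logarithmic factors explicit. For a large constant $\beta$ and a sample size $m=\Theta(m_0)$, they require
\begin{equation}\label{eq:hyp}
c\ge \beta\,\frac{\log n}{\sqrt n}\qquad\text{and}\qquad C\ge\beta\,\frac{d+\log n}{m}\,.
\end{equation}

\subsection{This Work: One Argument for Both Testers}

The original proof treats the three assertions separately. It uses fourth moments of binomials for~(I), and Poissonization with a variance bound for a ratio statistic for~(II). For~(III) it combines Poissonization, mutual information, and Taylor expansions.

We derive both upper bounds from one algorithm and one three-line variance computation, and the lower bound from one application of the bounded differences inequality. Assertions (I) and (III) are proved in full. \emph{We do not prove (II) as stated, because it is false.} We give a counterexample, and we prove (II) under an additional hypothesis that the counterexample shows to be needed.

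\subsection{Related Work}

\paragraph{Bayes nets.}
Daskalakis and Pan~\cite{DP} test nets on a common graph without any balancedness assumption. Later work treats tolerant testing~\cite{BGKV} and closeness testing on unknown graphs~\cite{CPSY}. For $d\ge1$ all of these testers use at least linearly many samples in $n$, so they do not give (I) or (II). We know of no other proof of the upper bounds, and of no earlier counterexample to (II).

\paragraph{Product distributions.}
For $d=0$, identity testing takes $\Theta(\sqrt n/\eps^2)$ samples~\cite{CDKS,DP}. Closeness testing of arbitrary products is harder, and takes $\Theta(\sqrt n/\eps^2+n^{3/4}/\eps)$ samples~\cite{CDKS}. Our counterexample shows that the second term survives inside balanced nets. A simplification in the same spirit as ours, for Gaussian mean testing, appears in~\cite{DKP}.

\subsection{Basic Notation and Definitions}

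Fix a directed acyclic graph on $[n]$, numbered in topological order, in which each node $i$ has a parent set $\Par(i)$ of size at most $d$. Let $S$ consist of the pairs $k=(i,a)$ with $a\in\{0,1\}^{\Par(i)}$, and put $s=|S|\le 2^dn$. The \emph{parental configuration} $\Pi_k$ is the event $X_{\Par(i)}=a$. A Bayes net $P$ with \emph{table} $p\in[0,1]^S$ is sampled node by node, setting $X_i=1$ with probability $p_{i,a}$ when $X_{\Par(i)}=a$. The table of $Q$ is denoted $q$, and we abbreviate $\bar x=1-x$.

\begin{definition}[\cite{CDKS}]\label{def:bal}
The net $P$ is \emph{$(c,C)$-balanced} if $c\le p_k\le 1-c$ and $P(\Pi_k)\ge C$ for every $k\in S$.
\end{definition}

A \emph{tester} must accept when $P=Q$ and reject when $\normone{P-Q}>\eps$, in each case with probability at least $2/3$. We always take $C>0$, so that $P=Q$ implies $p=q$ when one of the nets is balanced.

\section{Our Results and Techniques}

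\subsection{Main Results}

\begin{theorem}[Testing Identity and Closeness]\label{thm:ub}
Let $P,Q$ be Bayes nets on a known graph, at least one of which is $(c,C)$-balanced. There are efficient testers with the following sample complexities:
\begin{align*}
\text{identity (any $c\ge0$):}\qquad & O\Big(\frac{\sqrt s}{\eps^2}+\frac{\log 2s}{C}\Big),\\
\text{closeness ($c>0$):}\qquad & O\Big(\frac{\sqrt s}{\eps^2}+\frac{\log 2s}{C}+\frac{s^{1/4}}{\eps\sqrt{cC}}\Big).
\end{align*}
\end{theorem}

Since $s\le2^dn$, the condition on $C$ in~\eqref{eq:hyp} makes the first two terms $O(m_0)$. This gives (I), with no condition on $c$ at all. It also gives (II) once the condition on $c$ is replaced by
\begin{equation}\label{eq:fix}
cC=\Omega(1/m_0).
\end{equation}
The next theorem contains (III).

\begin{theorem}[Lower Bound for Uniformity Testing]\label{thm:lb}
For all $0\le d<n$ and $0<\eps\le1/3$, there is a graph of maximum in-degree $d$ on which testing identity to the uniform distribution requires $\Omega(\sqrt{2^d(n-d)}/\eps^2)$ samples.
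\end{theorem}

The bound applies to closeness as well, since a tester can generate uniform samples itself. Our last result shows that the extra term for closeness is unavoidable.

\begin{theorem}[Lower Bound for Closeness Testing]\label{thm:cex}
Let $n$ be even and sufficiently large, and let $c\le C\le 1/2$ satisfy $128/n\le cC\le 1/\sqrt n$. On the graph consisting of $n/2$ disjoint edges, closeness testing with $\eps=1$ requires $\Omega(n^{1/4}/\sqrt{cC})$ samples, even if both nets are $(c,C)$-balanced.
\end{theorem}

Take $c=C=(\log n)^b/\sqrt n$ for any constant $b>1$. Then~\eqref{eq:hyp} holds for large $n$, and (II) promises $O(\sqrt n)$ samples, whereas $\Omega(n^{3/4}/\log^b n)$ are needed. Increasing the logarithmic factors in~\eqref{eq:hyp} therefore cannot rescue (II). Throughout its range, Theorem~\ref{thm:cex} matches Theorem~\ref{thm:ub} up to a constant factor.

The gap in~\cite[Section~9.1]{CDKS} lies in the lower bound on the expected value of the statistic, which uses a factor $\min(1,mc)$. The summand for $k$ is computed from about $mP(\Pi_k)$ samples rather than $m$, so only a factor of order $\min(1,mcC)$ is guaranteed.

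\subsection{Techniques}

\paragraph{Upper bounds.}
As in~\cite{CDKS}, we decide in advance how many observations to use for each parental configuration. This turns each net into $s$ independent coins. We justify the step with the array representation that is classical for Markov chains~\cite{Bil}; see~\cite{DDG} for a related reduction in testing. Each coin then supplies an estimate of a squared bias, whose variance comes from Hoeffding's decomposition~\cite{Hoe}.

What remains is to scale these estimates. For identity, we divide by the known variance, as in~\cite{CDKS}. We bound the divisor from below, in the manner of the truncated $\chi^2$ test~\cite{BW}, and this removes the dependence on $c$. For closeness the variance is unknown, so we toss the two coins in pairs and discard ties, following von Neumann~\cite{vN} and McNemar~\cite{McN}. The surviving signs are exactly fair when $P=Q$. Their bias otherwise already has the scale of the Hellinger distance. Thus one lemma analyzes both testers, with no Poissonization and no preprocessing of the tables.

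\paragraph{Lower bounds.}
We use the second moment method of Ingster~\cite{IS}. The instances for Theorem~\ref{thm:lb} are those of~\cite{CDKS}. We bound the second moment in one step, so the product case needs no separate treatment. Theorem~\ref{thm:cex} adapts the heavy and light coordinates of~\cite[Section~5.2]{CDKS}, placing each coordinate behind a parent that is rarely equal to $1$.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts and two short lemmas. Section~\ref{sec:ub} proves Theorem~\ref{thm:ub}, and Section~\ref{sec:lb} proves Theorems~\ref{thm:lb} and~\ref{thm:cex}. No result of~\cite{CDKS} is used.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Concentration.}
We use two standard bounds. By Chernoff's inequality, a binomial variable with mean $\lambda$ falls below $\lambda/2$ with probability at most $e^{-\lambda/8}$, and the same bound holds for exceeding $2\lambda$. Next, let $g$ be a function of $M$ independent variables that changes by at most $b$ when any one of them is changed. The bounded differences inequality~\cite{McD}, in its exponential moment form, states that
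\begin{equation}\label{eq:mcd}
\E\, e^{t(g-\E g)}\le e^{t^2Mb^2/8}\qquad\text{for all } t\ge0 .
\end{equation}

\paragraph{Relations between Distances.}
Let $\rho(P,Q)=\sum_x\sqrt{P(x)Q(x)}$ and $\chi^2(P\|Q)=\sum_x(P(x)-Q(x))^2/Q(x)$. Both $\rho$ and $1+\chi^2$ are multiplicative over independent components, and we have the standard inequalities
\begin{equation}\label{eq:dist}
2(1-\rho)\le\normone{P-Q}\le\sqrt{8(1-\rho)},\qquad \normone{P-Q}^2\le\chi^2(P\|Q).
\end{equation}
For Bayes nets $P,Q$ on our graph, define
\[
R=\frac{P+Q}2,\qquad r_k=p_k\bar q_k+q_k\bar p_k,\qquad \Delta_k=\frac{(p_k-q_k)^2}{r_k},
\]
with $0/0=0$. Here $r_k$ is the probability that independent $\Bern(p_k)$ and $\Bern(q_k)$ bits disagree. It is a convex combination of $q_k$ and $\bar q_k$, and also of $p_k$ and $\bar p_k$. Moreover, $p_k-q_k=p_k\bar q_k-q_k\bar p_k$. Hence, if either net is $(c,C)$-balanced,
\begin{equation}\label{eq:r}
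r_k\ge\max\{\,c,\ q_k\bar q_k,\ |p_k-q_k|\,\}.
\end{equation}
The following is a variant of a bound from~\cite{DKS}.

\begin{lemma}\label{lem:dist}
$\normone{P-Q}^2\le 8\sum_k R(\Pi_k)\Delta_k$.
\end{lemma}
\begin{proof}
Let $b_k=\sqrt{p_kq_k}+\sqrt{\bar p_k\bar q_k}\in[0,1]$. Then $1-b_k\le1-b_k^2=(\sqrt{p_k\bar q_k}-\sqrt{q_k\bar p_k})^2\le\Delta_k$. Let $\rho_i$ be the value of $\rho$ for the marginals on the first $i$ nodes, with $\rho_0=1$. Since $\sqrt{PQ}\le R$,
\[
\rho_{i-1}-\rho_i=\sum_{x\in\{0,1\}^{i-1}}\sqrt{P(x)Q(x)}\,\big(1-b_{i,x_{\Par(i)}}\big)\le\sum_aR(\Pi_{i,a})\Delta_{i,a}.
\]
Sum over $i$ and apply~\eqref{eq:dist}.
\end{proof}

\paragraph{Estimating a Squared Mean.}
For a list $\xi=(\xi_1,\dots,\xi_L)$ of reals, let
\[
F(\xi)=\frac1{L-1}\sum_{j\ne j'}\xi_j\xi_{j'}\quad\text{if }L\ge2,\qquad F(\xi)=0\quad\text{otherwise.}
\]

\begin{lemma}\label{lem:F}
If $L\ge2$ and the $\xi_j$ are i.i.d.\ with mean $\mu$ and variance $\sigma^2$, then $\E F=L\mu^2$ and $\Var F\le4L\mu^2\sigma^2+4\sigma^4$.
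\end{lemma}
\begin{proof}
With $\zeta_j=\xi_j-\mu$, we have $F=L\mu^2+2\mu\sum_j\zeta_j+\frac2{L-1}\sum_{j<j'}\zeta_j\zeta_{j'}$. The variables $\zeta_j$ and $\zeta_j\zeta_{j'}$ are centered and pairwise uncorrelated. Hence $\Var F=4L\mu^2\sigma^2+\frac{2L}{L-1}\sigma^4$.
\end{proof}

\section{Testing Identity and Closeness of Fixed Structure Bayes Nets}\label{sec:ub}

In this section we prove Theorem~\ref{thm:ub}. Let $m$ be a sufficiently large constant multiple of the relevant bound in that theorem. In particular, $m\ge16\ln(60s)/C$.

\subsection{Testing Algorithm}

Both testers are described in Figure~\ref{fig:alg}. The identity tester generates its own samples from $Q$, so it never has to compute the probabilities $Q(\Pi_k)$. Since $F$ can be evaluated from $\sum\xi_j$ and $\sum\xi_j^2$, the running time is $O(mn(d+1)+s)$, and $s\le n/C\le mn$.

\begin{figure}[ht]
\begin{framed}
\begin{enumerate}
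\item Draw $m$ samples from $R=(P+Q)/2$. Let the \emph{quota} $N_k$ be the number of them in $\Pi_k$.
\item Draw $4m$ new samples from each of $P$ and $Q$. For $k=(i,a)$, let $x_{k,1},x_{k,2},\dots$ be the values of node $i$ in the successive $P$-samples that lie in $\Pi_k$. Define $y_{k,1},y_{k,2},\dots$ from the $Q$-samples in the same way.
\item Return \textsf{reject} if, for some $k$, $N_k<2$ or one of the two lists has fewer than $N_k$ entries.
\item For each $k$, let $Z_k$ be the value of $F$ on the following list.
\begin{description}
\item[Identity:] the numbers $(x_{k,j}-q_k)/\sqrt{w_k}$ for $j\le N_k$, where $w_k=\max\big\{q_k\bar q_k,\ \frac1{N_k\sqrt s}\big\}$.
\item[Closeness:] the nonzero numbers among $x_{k,j}-y_{k,j}$ for $j\le N_k$.
\end{description}
\item Return \textsf{accept} if $Z=\sum_kZ_k<7\sqrt s$, and \textsf{reject} otherwise.
\end{enumerate}
\end{framed}
\caption{The identity and closeness testers.}\label{fig:alg}
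\end{figure}

Call the quotas \emph{good} if $N_k\ge mR(\Pi_k)/2$ for all $k$. As $R(\Pi_k)\ge C/2$, good quotas satisfy $N_k\ge mC/4\ge2$. By Lemma~\ref{lem:dist}, they also satisfy
\begin{equation}\label{eq:signal}
\sum_kN_k\Delta_k\ge\frac{m\eps^2}{16}\qquad\text{whenever }\normone{P-Q}>\eps .
\end{equation}

\begin{lemma}\label{lem:quota}
With probability at least $9/10$, the quotas are good and, if $P=Q$, Step~3 does not reject.
\end{lemma}
\begin{proof}
Each $N_k$ is $\Bin(m,R(\Pi_k))$. If $P=Q$, each list length is $\Bin(4m,R(\Pi_k))$. These are at most $3s$ binomials with means at least $mC/2$. All are within a factor $2$ of their means, except with probability $6se^{-mC/16}\le1/10$. The quotas are then good, and if $P=Q$ each list has at least $2mR(\Pi_k)\ge N_k$ entries.
\end{proof}

\paragraph{Independence.}
We may produce the $P$-samples of Step~2 as follows. Take an infinite array of independent bits $x_{k,j}\sim\Bern(p_k)$, with one row for each $k\in S$. Build the samples one after another, node by node. When the parents of node $i$ have the values $a$, assign to $i$ the first unread bit of row $(i,a)$. The choice of row depends only on bits already read, so the samples are i.i.d.\ from $P$. The lists in Step~2 are initial segments of the rows.

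Do the same for $Q$ with a second array $y_{k,j}$, taking the two arrays and Step~1 mutually independent. Define $Z_k$ from the first $N_k$ entries of row $k$ of the arrays, whether or not all of them were read. Given the quotas, the $Z_k$ are then independent. The tester accepts exactly when it passes Step~3 and $Z<7\sqrt s$, so we never need to condition on passing Step~3.

\subsection{Expectation and Variance Analysis}

Fix good quotas, and write $A_k=\E Z_k\ge0$ and $A=\E Z$.

\begin{lemma}\label{lem:main}
The following hold for both testers.
\begin{enumerate}
\item[(a)] If $P=Q$, then $A=0$ and $\Var Z\le4s$.
\item[(b)] In all cases, $\Var Z\le A^2/100+808(s+A\sqrt s)$.
\item[(c)] If $\normone{P-Q}>\eps$, then $A\ge10^5\sqrt s$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for identity]
The entries of list $k$ have mean $(p_k-q_k)/\sqrt{w_k}$ and variance $\sigma_k^2=p_k\bar p_k/w_k$. By Lemma~\ref{lem:F},
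\[
A_k=\frac{N_k(p_k-q_k)^2}{w_k},\qquad \Var Z_k\le4A_k\sigma_k^2+4\sigma_k^4 .
\]
If $p=q$, then $A_k=0$ and $\sigma_k^2\le1$, which gives~(a).

In general $p_k\bar p_k\le q_k\bar q_k+|p_k-q_k|$, so $\sigma_k^2\le1+|p_k-q_k|/w_k$ and
\[
\sigma_k^4\le2+\frac{2A_k}{N_kw_k}\le2+2A_k\sqrt s .
\]
Since $4A_k\sigma_k^2\le A_k^2/100+400\sigma_k^4$ and $\sum_kA_k^2\le A^2$, summing over $k$ gives~(b).

For~(c) we use~\eqref{eq:r}. If $w_k=q_k\bar q_k$, then $\Delta_k\le(p_k-q_k)^2/w_k$. Otherwise $N_kw_k=1/\sqrt s$, and $\Delta_k\le|p_k-q_k|\le(p_k-q_k)^2/w_k+w_k$. In both cases $N_k\Delta_k\le A_k+1/\sqrt s$. By~\eqref{eq:signal}, $A\ge m\eps^2/16-\sqrt s$, which is at least $10^5\sqrt s$ by the choice of $m$.
\end{proof}

\begin{proof}[Proof for closeness]
List $k$ has length $L\sim\Bin(N_k,r_k)$. Given $L$, its entries are i.i.d.\ signs with mean $\mu_k=(p_k-q_k)/r_k$ and variance at most $1$. Note that $\mu_k^2\le1$ and $r_k\mu_k^2=\Delta_k$. Put $L'=L-\mathbf 1_{\{L=1\}}$. By Lemma~\ref{lem:F},
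\[
\E[Z_k\mid L]=\mu_k^2L',\qquad\Var[Z_k\mid L]\le4\mu_k^2L'+4 .
\]
If $p=q$, then $\mu_k=0$, which gives~(a). In general,
\begin{equation}\label{eq:Ak}
A_k=N_k\Delta_k-\mu_k^2\Pr[L=1]=N_k\Delta_k\big(1-(1-r_k)^{N_k-1}\big).
\end{equation}
As $|L'-L|\le1$, we have $\Var L'\le\E(L'-N_kr_k)^2\le2N_kr_k+2$. Hence $\mu_k^4\Var L'\le2N_k\Delta_k+2\le2A_k+4$, by the first equality in~\eqref{eq:Ak}. The law of total variance yields $\Var Z_k\le6A_k+8$, and~(b) follows.

For~(c), we have $r_k(N_k-1)\ge cN_k/2\ge mcC/8$, and $1-e^{-x}\ge\frac12\min(1,x)$ for $x\ge0$. So~\eqref{eq:signal} and~\eqref{eq:Ak} give
\[
A\ge\frac{m\eps^2}{32}\min\Big(1,\frac{mcC}8\Big).
\]
This is at least $10^5\sqrt s$, because $m$ is a large multiple of both $\sqrt s/\eps^2$ and $s^{1/4}/(\eps\sqrt{cC})$.
\end{proof}

\subsection{Completeness and Soundness}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix good quotas and apply Chebyshev's inequality with Lemma~\ref{lem:main}. If $P=Q$, then $\Pr[Z\ge7\sqrt s]\le4/49<1/10$. If $\normone{P-Q}>\eps$, then $7\sqrt s\le A/2$, and
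\[
\Pr[Z<7\sqrt s]\le\frac{4\Var Z}{A^2}\le\frac4{100}+3232\,(10^{-10}+10^{-5})<\frac1{10}.
\]
Adding the failure probability of Lemma~\ref{lem:quota}, each tester errs with probability at most $1/5$.
\end{proof}

\section{Sample Complexity Lower Bounds}\label{sec:lb}

\subsection{Lower Bound for Uniformity Testing}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let the first $d$ nodes have no parents, and make all of them parents of each of the other $\ell=n-d$ nodes. Write a point as $(a,y)\in\{0,1\}^d\times\{\pm1\}^\ell$, and let $U$ be the uniform distribution. Put $\delta=3\eps/\sqrt\ell$, so that $\ell\delta^2\le1$. Each array $z=(z_{a,i})$ of $2^d\ell$ signs defines a Bayes net on this graph:
\[
P_z(a,y)=2^{-n}\prod_{i=1}^\ell(1+\delta z_{a,i}y_i).
\]

\emph{Distance.} Fix $a$ and take $y$ uniform. Let $W=\prod_i(1+\delta z_{a,i}y_i)-1$ and $T=\sum_iz_{a,i}y_i$. Then $\E[WT]=\ell\delta$, $\E W^2=(1+\delta^2)^\ell-1\le2\ell\delta^2$, and $\E T^4\le3\ell^2$. By H\"older's inequality,
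\[
\ell\delta\le(\E|W|)^{1/2}(\E W^2)^{1/4}(\E T^4)^{1/4}.
\]
Thus $\E|W|\ge\delta\sqrt{\ell/6}>\eps$. Averaging over $a$ gives $\normone{P_z-U}>\eps$.

\emph{Indistinguishability.} Let $\nu=\E_zP_z^{\otimes m}$ for uniform $z$. If $z'$ is an independent copy of $z$, then the products $\tau_{a,i}=z_{a,i}z'_{a,i}$ are independent uniform signs, and
\[
1+\chi^2(\nu\|U^{\otimes m})=\E_{z,z'}\Big(\sum_x\frac{P_z(x)P_{z'}(x)}{U(x)}\Big)^m=\E\,g(\tau)^m,\qquad g(\tau)=2^{-d}\sum_a\prod_i(1+\delta^2\tau_{a,i}).
\]
Here $g\ge0$ and $\E g=1$. Flipping one of the $2^d\ell$ signs changes $g$ by at most $2e\delta^2/2^d$. By~\eqref{eq:mcd},
\[
\E g^m\le\E e^{m(g-1)}\le\exp\Big(\frac{e^2m^2\ell\delta^4}{2^{d+1}}\Big)\le\exp\Big(\frac{300\,m^2\eps^4}{2^d\ell}\Big).
\]
A tester using $m$ samples forces $\normone{\nu-U^{\otimes m}}\ge2/3$, and so $\chi^2(\nu\|U^{\otimes m})\ge4/9$ by~\eqref{eq:dist}. Hence $m=\Omega(\sqrt{2^d\ell}/\eps^2)$.
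\end{proof}

\subsection{Lower Bound for Closeness Testing}

\begin{proof}[Proof of Theorem~\ref{thm:cex}]
Set
\[
\ell=\frac n2,\qquad m=\Big\lfloor\frac{n^{1/4}}{100\sqrt{cC}}\Big\rfloor,\qquad h=\frac1{2mC},\qquad\eta=8\sqrt{\frac c{C\ell}},\qquad c'=c+\eta .
\]
For large $n$, the hypotheses give $c'\le2c\le1/2$ and $1/C\le m\le1/(2cC)$. The latter says that $c\le h\le1/2$. We show that $m$ samples from each net do not suffice.

Let $G_\theta$ be the following net on one edge. The parent is $\Bern(C)$. The child is $\Bern(\theta)$ if the parent is $1$, and $\Bern(1/2)$ otherwise. Any product of $\ell$ such nets with parameters $\theta\in\{c,c',h\}$ is $(c,C)$-balanced.

We choose the parameters of $(P,Q)$ independently on each edge. With probability $1/2$ the edge is \emph{heavy} and receives $(h,h)$. Otherwise it is \emph{light}. In a \textsf{yes}-instance, a light edge receives $(c,c)$ or $(c',c')$ with equal probability. In a \textsf{no}-instance, it receives $(c,c')$ or $(c',c)$ with equal probability.

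\emph{Distance.} In a \textsf{yes}-instance, $P=Q$. Considering only the outcome where parent and child are both $1$, we get
\[
1-\rho(G_c,G_{c'})\ge\frac C2\big(\sqrt{c'}-\sqrt c\big)^2\ge\frac{C\eta^2}{16c}=\frac4\ell .
\]
Except with probability $e^{-\ell/16}$, at least $\ell/4$ edges are light. A \textsf{no}-instance then has $\rho(P,Q)\le1/e$, and so $\normone{P-Q}>1$ by~\eqref{eq:dist}.

\emph{Indistinguishability.} Let $B_\theta=G_\theta^{\otimes m}$ and $D=B_{c'}-B_c$. The data seen on different edges are independent. Call their common law $\nu_{\rm yes}$ or $\nu_{\rm no}$, according to the case. Then
\[
\nu_{\rm yes}-\nu_{\rm no}=\tfrac14D\otimes D\quad\text{and}\quad\nu_{\rm yes}\ge\tfrac12B_h\otimes B_h,\quad\text{so}\quad\chi^2(\nu_{\rm no}\|\nu_{\rm yes})\le\frac18\Big(\sum\frac{D^2}{B_h}\Big)^2,
\]
where sums run over all outcomes. With $\kappa=C/(h\bar h)$, summing over the four outcomes of an edge gives $\sum G_\theta G_{\theta'}/G_h=1+\kappa(\theta-h)(\theta'-h)$. The $m$-th power of this is $\sum B_\theta B_{\theta'}/B_h$. By the binomial theorem,
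\[
\sum\frac{D^2}{B_h}=\sum_{j=1}^m\binom mj\kappa^j\big((c'-h)^j-(c-h)^j\big)^2\le\frac{\eta^2}{h^2}\sum_{j\ge1}\frac{j^2(m\kappa h^2)^j}{j!}\le\frac{2e\eta^2}{h^2}.
\]
The first inequality is the mean value theorem, as $|c-h|,|c'-h|\le h$. The second uses $m\kappa h^2=1/(2\bar h)\le1$.

Now $\eta/h=16m\sqrt{cC/\ell}\le0.16\,n^{1/4}/\sqrt\ell$, so $\chi^2(\nu_{\rm no}\|\nu_{\rm yes})\le\frac{e^2}2(\eta/h)^4\le1/(200\ell)$. By~\eqref{eq:dist},
\[
\normone{\nu_{\rm no}^{\otimes\ell}-\nu_{\rm yes}^{\otimes\ell}}\le\sqrt{e^{1/200}-1}<\frac1{10}.
\]
A correct tester would force this distance to be at least $2/3-2e^{-\ell/16}$, which is a contradiction for large~$n$.
\end{proof}

\end{document}
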